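\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\newtheorem{teore}{Theorem}[section]
\newtheorem{defn}[teore]{Definition}
\newtheorem{lemat}[teore]{Lemma}
\newtheorem{prop}[teore]{Proposition}
\newtheorem{coro}[teore]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[teore]{Example}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DSpec}{DSpec}

\begin{document}

\title[Bounded number of distinct eigenvalues]{The minimum number of distinct eigenvalues is bounded for graphs without long induced paths or deep branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Threshold graphs and cographs are known to admit matrices with at most four distinct eigenvalues. We show that the minimum number $q(G)$ of distinct eigenvalues is bounded on every class of graphs whose prime induced subgraphs exclude a path and two explicit graphs built on a complete binary tree. In particular, $q$ is bounded on split graphs, on $2K_2$-free graphs and on graphs of bounded independence number. Moreover, on any hereditary class that excludes the two tree-like graphs, $q$ is bounded if and only if the class excludes a path.
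\end{abstract}

\section{Introduction}

For a simple graph $G=(V,E)$, let $S(G)$ be the set of real symmetric matrices $M$, indexed by $V$, such that $m_{uv}\neq0$ for $u\ne v$ exactly when $uv\in E$. The diagonal is unrestricted. We write $\DSpec(M)$ for the set of distinct eigenvalues of $M$, and
$$q(G)=\min\{|\DSpec(M)|\colon M\in S(G)\}.$$

The study of eigenvalue multiplicities in $S(G)$ began with trees, in the work of Parter~\cite{Parter} and Wiener~\cite{Wiener}. A tree of diameter $D$ needs at least $D+1$ distinct eigenvalues~\cite{LealJohnson}, so that $q(P_n)=n$ for the path on $n$ vertices. For general graphs, the parameter was investigated by Ahmadi et al.~\cite{Ahmadi}, and Barrett et al.~\cite{SSP} proved that $q(G)$ is at most twice the number of cliques needed to cover $V$. The book~\cite{HLS} surveys the area.

Improving a linear bound of Fallat and Mojallal~\cite{FM}, Allem, Hoppen, Lazzarin, Sibemberg and Tura~\cite{threshold} proved that $q(G)\le4$ for every threshold graph. They asked for other natural classes on which $q$ is bounded by a constant. Since then, Breen, Fallat and Parenteau~\cite{BFP} have found a second proof of this result, and Allem, F\"urer, Hoppen, Sibemberg and Trevisan~\cite{cographs} have extended it to cographs. These arguments rely on twins or on dominating vertices. They do not apply, for instance, to split graphs, in which the edges between a clique and an independent set are arbitrary.

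This paper addresses the question for hereditary classes, that is, classes closed under taking induced subgraphs. If $q$ is bounded on such a class, then the class must exclude a path. We show that this is also sufficient, unless the prime graphs in the class contain deep binary branching.

Let $D_h$ be the graph whose vertices are the binary strings of length at most $h$, two of them being adjacent if one is a proper prefix of the other. Let $L_h$ be its bipartite spanning subgraph formed by the edges that have an end of length $h$. A \emph{module} of $G$ is a nonempty set $X\subseteq V$ such that every vertex outside $X$ is adjacent to all or to none of $X$. A graph with at least three vertices is \emph{prime} if its only modules are $V$ and the singletons. Our main result is the following.

\begin{teore}\label{main}
For every $h\geq 1$ there is a finite set $\Lambda\subset\mathbb R$ with the following property. If no prime induced subgraph of $G$ contains $P_h$, $D_h$ or $L_h$ as an induced subgraph, then there is a matrix $M\in S(G)$ with $\DSpec(M)\subseteq\Lambda$. In particular, $q(G)\le|\Lambda|$.
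\end{teore}

Cographs are the graphs that have no prime induced subgraph at all, so they satisfy the hypothesis for every $h$, although we do not recover the constant $4$. For large $h$, each of $P_h$, $D_h$ and $L_h$ has an induced copy of $sP_3$, the disjoint union of $s$ paths on three vertices. This gives a first consequence.

\begin{coro}\label{cor:split}
For every $s$, the parameter $q$ is bounded on the graphs with no induced $sP_3$. In particular, it is bounded by an absolute constant on split graphs and on $2K_2$-free graphs, and it is bounded by a function of the independence number on all graphs.
\end{coro}

The last statement does not follow from the bound in~\cite{SSP}, since graphs with independence number two may need arbitrarily many cliques to be covered. A second consequence is a dichotomy.

\begin{coro}\label{cor:dich}
Let $\mathcal C$ be a hereditary class whose prime members have no induced $D_h$ or $L_h$, for some $h$. Then $q$ is bounded on $\mathcal C$ if and only if $\mathcal C$ does not contain all paths.
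\end{coro}

For large $h$, both $D_h$ and $L_h$ contain an induced star $K_{1,s}$, a subgraph $K_{s,s}$, and vertices $a_1,\dots,a_s,b_1,\dots,b_s$ such that $a_ib_j$ is an edge exactly when $i\le j$. So Corollary~\ref{cor:dich} settles the question of~\cite{threshold} for every hereditary class that forbids one of these three configurations. This includes all hereditary classes of claw-free graphs, of line graphs and of graphs of bounded degeneracy. We do not settle it for all hereditary classes; see Section~\ref{sec:final}.

The proof perturbs a block diagonal matrix whose blocks come from a finite list. Several of its ingredients have predecessors. We use the implicit function theorem as in the theory of the Strong Spectral Property~\cite{SSP} and of matrix liberation~\cite{minors}. That property fails for our matrices in general, and we compensate with vertices that behave like the Parter vertices of trees~\cite{Parter,Wiener}. The way in which we produce induced paths is modelled on forcing chains~\cite{HLS} and on an argument of Gy\'arf\'as~\cite{Gyarfas}. Nowhere-zero eigenvectors have been studied in~\cite{MS} and applied to joins in~\cite{bordering,BFP}, and our treatment of modules is a form of a lemma of Fiedler~\cite{Fiedler}.

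The remaining sections proceed as follows. Section~\ref{sec:nest} expresses the hypothesis of Theorem~\ref{main} through a single parameter, the nesting depth. The blocks are constructed in Section~\ref{sec:blocks}, and Section~\ref{sec:dec} shows how to partition a graph of bounded nesting depth into such blocks. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:final} contains open problems.

\section{Nesting Depth}\label{sec:nest}

A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Otherwise they \emph{touch}.

\begin{defn}
Every connected set is \emph{$0$-nested}. A connected set is \emph{$(j+1)$-nested} if it contains two anticomplete $j$-nested sets. The \emph{nesting depth} $\nd(G)$ is the largest $j$ such that $G$ has a $j$-nested set.
\end{defn}

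\begin{Example}\label{ex:nd}
Complete graphs have nesting depth $0$. A $2$-nested set contains an induced $2P_3$, so split graphs have nesting depth at most $1$. A path is $j$-nested exactly when it has at least $2^{j+1}-1$ vertices. Both $D_h$ and $L_h$ are $h$-nested.
\end{Example}

\begin{lemat}\label{lem:seed}
Let $\nd(G)\le d$, and put $t=2^{d+2}$ and $w=2^{d+1}t$. Then every induced path of $G$ has fewer than $t$ vertices, and every $j$-nested set contains a $j$-nested set with at most $w$ vertices.
\end{lemat}

\begin{proof}
The first statement follows from Example~\ref{ex:nd}. For the second, let $w_0=1$ and $w_{j+1}=2w_j+t$, so that $w_j\le w$ for $j\le d$. By induction, a $(j+1)$-nested set contains two anticomplete $j$-nested sets of size at most $w_j$. Adding a shortest path between them inside the given set yields a $(j+1)$-nested set of size at most $w_{j+1}$.
\end{proof}

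\begin{lemat}\label{lem:twins}
If $H$ is obtained from $H_0$ by replacing each vertex with a nonempty independent set of copies, then $\nd(H)\le\nd(H_0)+1$.
\end{lemat}

\begin{proof}
We show by induction that the projection to $H_0$ of a $(j+1)$-nested set is $j$-nested. This is clear for $j=0$. For $j\geq1$, the set contains anticomplete $j$-nested sets $X_1$ and $X_2$. Every vertex of $X_1$ has a neighbor in $X_1$, so no copy of it lies in $X_2$. Hence the projections of $X_1$ and $X_2$ are anticomplete, and they are $(j-1)$-nested.
\end{proof}

Order the finite binary strings by writing $\sigma<\tau$ when $\sigma$ is a proper prefix of $\tau$. The \emph{tree of height $n$} consists of the strings of length at most $n$. The next statement follows by compactness from the Ramsey theorem for trees of Chubb, Hirst and McNicholl~\cite{CHM}.

\begin{teore}\label{thm:ramsey}
For all $k,c,n$ there is $d$ such that, whenever the $k$-element chains of the tree of height $d$ are colored with $c$ colors, some subset order-isomorphic to the tree of height $n$ has all its $k$-element chains of the same color.
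\end{teore}

\begin{lemat}\label{lem:ramsey}
For every $h\ge1$ there is $d$ such that every graph with $\nd(G)\ge d$ contains $P_h$, $D_h$ or $L_h$ as an induced subgraph.
\end{lemat}

\begin{proof}
Let $d$ be large, and suppose that $\nd(G)\geq d$ and that $G$ has no induced $P_h$. There are connected sets $C_\sigma$, indexed by the tree of height $d$, such that $C_\tau\subseteq C_\sigma$ if $\sigma<\tau$, while $C_\sigma$ and $C_\tau$ are anticomplete if $\sigma$ and $\tau$ are incomparable. Fix $c_\sigma\in C_\sigma$. For $\sigma<\tau$, let $Q(\sigma,\tau)$ be a shortest path from $c_\sigma$ to $c_\tau$ in $G[C_\sigma]$. List its vertices as $Q_1(\sigma,\tau),\dots,Q_h(\sigma,\tau)$, repeating the last one as needed.

Color a chain $\sigma<\tau<\sigma'<\tau'$ with the set of pairs $(i,j)$ such that $Q_i(\sigma,\tau)$ is equal or adjacent to $Q_j(\sigma',\tau')$. By Theorem~\ref{thm:ramsey}, after passing to a subset and renaming, we may assume that all such chains in the tree of height $n=2h+1$ have the same color.

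This color is not the empty set. Otherwise, along a chain $\sigma_0<\dots<\sigma_n$, any two nonconsecutive paths $Q(\sigma_a,\sigma_{a+1})$ would be anticomplete. A shortest path from $c_{\sigma_0}$ to $c_{\sigma_n}$ in the subgraph induced by all these paths would then have at least $n$ vertices.

Let $(i,j)$ belong to the color. For a string $\rho=\rho_1\cdots\rho_l$ with $l\le h$, put $\hat\rho=0\rho_10\rho_2\cdots0\rho_l$. Let $v_\rho=Q_i(\hat\rho,\hat\rho0)$ if $l<h$, and $v_\rho=Q_j(\hat\rho,\hat\rho0)$ if $l=h$. Incomparable strings give distinct nonadjacent vertices. If $\rho<\rho'$ and $\rho'$ has length $h$, then $v_\rho$ is equal or adjacent to $v_{\rho'}$. Equality is impossible, because $\rho$ has at least two such extensions. It follows that all the vertices $v_\rho$ are distinct. They induce $D_h$ if $(i,i)$ belongs to the color, and $L_h$ otherwise.
\end{proof}

\section{Weighted Trees and Bundles}\label{sec:blocks}

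We now define the two kinds of blocks. We write $A[X]$ for the principal submatrix of $A$ indexed by $X$, and we extend vectors by zeros whenever convenient.

\begin{defn}
A \emph{marked tree} is a rooted tree $T$ in which some vertices $y$, other than the root, carry a real number $\mu(y)$, called a \emph{mark}. Two marks must differ if their vertices are siblings, or if one vertex is a descendant of the other. The subtree formed by $v$ and its descendants is denoted by $T_v$.

A \emph{bundle} consists of $K$ disjoint marked trees $T^1,\dots,T^K$, each with at most $K-2$ vertices, together with the following data. Each $T^i$ has a nonempty set $W_i$ of vertices, its \emph{core}, which avoids $T_y$ for every marked $y$. For all $i<j$ there is one additional edge, a \emph{link}, between $W_i$ and $W_j$.
\end{defn}

\begin{defn}\label{def:regular}
Let $B$ be a marked tree or a bundle, and let $\Gamma\subset\mathbb R$ be finite. A matrix $A\in S(B)$ with positive entries on the edges is \emph{$\Gamma$-regular} if the following hold.
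\begin{itemize}
\item[(R1)] The eigenvalues of $A$ are simple and lie outside $\Gamma$. Each eigenvector is nowhere zero on one of the trees of $B$.
\item[(R2)] If $y$ is marked, then $\mu(y)$ is a simple eigenvalue of $A[T_y]$ with a nowhere-zero eigenvector. For every vertex $v$ that is not a root, $A[T_v]$ has no eigenvalue in $\Gamma$ other than the mark of $v$, if it has one.
\item[(R3)] Take one eigenvector $\varphi$ for each eigenvalue of $A$, and one for each marked vertex as in \textup{(R2)}. The functionals $X\mapsto\varphi^TX\varphi$ are linearly independent on the symmetric matrices supported on the diagonal and the tree edges.
\end{itemize}
\end{defn}

Recall that, for a unit vector $\varphi$, the functional in (R3) is the derivative of the corresponding simple eigenvalue.

Let $T$ be a marked tree. Write $d_v$ for the diagonal entry at $v$, and $a_c>0$ for the entry on the edge from $c$ to its parent. Let $\chi_v$ be the characteristic polynomial of $A[T_v]$, and let $\chi_v^-=\prod_c\chi_c$, where $c$ ranges over the children of $v$. Then
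\begin{equation}\label{eq:rec}
\chi_v(x)=(x-d_v)\chi_v^-(x)-\sum_c a_c^2\,\chi_c^-(x)\prod_{c'\ne c}\chi_{c'}(x).
\end{equation}
We regard the numbers $a_c$, and the numbers $d_v$ with $v$ unmarked, as \emph{parameters}. Working upwards from the leaves, we solve $\chi_y(\mu(y))=0$ for $d_y$ at each marked $y$. This makes $d_y$ a rational function of the parameters in $T_y$. The denominator $\chi^-_y(\mu(y))$ is not identically zero: when all $a_c$ vanish, every marked vertex has its mark on the diagonal, and the marks below $y$ differ from $\mu(y)$. A property is \emph{generic} if it holds on a dense open set of parameters.

\begin{lemat}\label{lem:tree}
Let $T$ be a marked tree and let $\Gamma$ be finite. For generic parameters, the matrix $A$ is $\Gamma$-regular, and the map from the parameters to the eigenvalues of $A$ is a submersion.
\end{lemat}

\begin{proof}
Put $\chi_v^*=\chi_v/(x-\mu(v))$ if $v$ is marked, and $\chi_v^*=\chi_v$ otherwise. We first prove, by induction from the leaves, that the map from the parameters in $T_v$ to the nonleading coefficients of $\chi_v^*$ is generically a submersion. This implies that the roots of $\chi_v^*$ are generically simple and avoid any given finite set.

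The map is rational, so it is enough to find one point at which its derivative is onto. For the children $c$ of $v$ we use $s_c=a_c^2$ as variables, and we take $s_c=0$. Choose the other parameters generically. Then $\chi_v=(x-d_v)\prod_c\chi_c$ has simple roots, and $\chi^-_c(\mu(c))\ne0$ for every marked child $c$. The roots of $\chi_v^*$ are of three kinds: the roots of the $\chi_c^*$, the number $d_v$ if $v$ is unmarked, and the marks of the children. The parameters inside the subtrees $T_c$, together with $d_v$ if $v$ is unmarked, move the roots of the first two kinds independently and fix those of the third kind. If $c$ is marked, then \eqref{eq:rec} gives
$$\frac{\partial\chi_v}{\partial s_c}(\mu(c))=-\chi_c^-(\mu(c))\prod_{c'\neq c}\chi_{c'}(\mu(c))\ne0,\qquad
\frac{\partial\chi_v}{\partial s_{c'}}(\mu(c))=0\quad(c'\ne c).$$
Any dependence of $d_v$ on these variables does not contribute, as $\chi_v^-(\mu(c))=0$. So the Jacobian of the roots is block triangular and onto, which completes the induction.

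Generically, then, the roots of every $\chi_v^*$ are simple and avoid $\Gamma$ and all marks, and the subtrees of two siblings have no common eigenvalue. By \eqref{eq:rec} and induction, $\chi_v$ and $\chi_v^-$ are coprime for every $v$. Let $\rho$ be the root of $T$, and let $x_0$ be an eigenvalue of some $A[T_v]$ with $v\ne\rho$. The number $x_0$ does not depend on $d_\rho$. If $\chi^-_\rho(x_0)=0$, then $\chi_\rho(x_0)\ne0$ by coprimality. Otherwise $\chi_\rho(x_0)\neq0$ for all but one value of $d_\rho$. Hence, generically, $A$ shares no eigenvalue with any $A[T_v]$, $v\neq\rho$. We also know that a mark $\mu(y)$ is not an eigenvalue of $A[T_v]$ for any proper descendant $v$ of $y$.

Consider an eigenvector of $A[T_y]$, where $y$ is marked or is the root, whose eigenvalue does not occur in any smaller subtree $T_v\subset T_y$. If it vanishes at $u$, then it vanishes on $T_c$ for every child $c$ of $u$. The eigenvalue equation at $u$ then shows that it vanishes at the parent of $u$, if $u\ne y$. Repeating this, it vanishes everywhere, a contradiction. This proves (R1) and (R2).

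For (R3), directions tangent to our parametrized family annihilate the functionals of the marked vertices, and give arbitrary values to the other functionals. The diagonal entries at the marked vertices give arbitrary values to the former, since the resulting system is triangular with nonzero diagonal.
\end{proof}

Two copies of the same bundle will have many eigenvalues in common. The next lemma shows that the edges between their cores can control all of these eigenvalues at once.

\begin{lemat}\label{lem:bundle}
For every bundle and every finite set $\Gamma$, there is an analytic curve $A(\varepsilon)$, $|\varepsilon|<\varepsilon_0$, of symmetric matrices with constant spectrum $\Sigma$, such that $A(\varepsilon)$ is $\Gamma$-regular for $\varepsilon>0$ and the following holds for almost all pairs $(\varepsilon,\varepsilon')$.

Let $\varphi^\varepsilon_\lambda$ be a unit eigenvector of $A(\varepsilon)$ for $\lambda\in\Sigma$. If a set $E$ of ordered pairs of vertices meets $W_i\times W_j$ for all but at most one of the pairs $(i,j)$, then the vectors
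$$\big(\varphi_\lambda^{\varepsilon}(u)\,\varphi_\lambda^{\varepsilon'}(v)\big)_{\lambda\in\Sigma},\qquad(u,v)\in E,$$
span $\mathbb R^\Sigma$.
\end{lemat}

\begin{proof}
Choose generic matrices $A_1,\dots,A_K$ for the trees. Their spectra are disjoint from each other, from $\Gamma$ and from all marks. Put $A(0)=\bigoplus A_i$. By (R3) and the implicit function theorem, we may give the value $\varepsilon$ to every link, and correct the entries on the diagonal and on the tree edges analytically, so that the spectrum and the marks are preserved. By continuity, $A(\varepsilon)$ is $\Gamma$-regular for small $\varepsilon>0$. The eigenvectors may be chosen analytically.

Given $E$, choose for each $i$ a set of $|T^i|\le K-2$ indices $j\ne i$, and for each of them a pair $(u_{ij},v_{ij})\in E\cap(W_i\times W_j)$. Let $\Delta(\varepsilon,\varepsilon')$ be the determinant of the corresponding $|\Sigma|$ vectors. There are finitely many such determinants, and it suffices to show that none of them is identically zero.

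Let $u'_{ij}v'_{ij}$ be the link from $W_i$ to $W_j$. For $\lambda\in\Spec(A_i)$, the eigenvalue equation on $T^j$ gives
$$\varphi^{\varepsilon'}_\lambda(v_{ij})=\varepsilon'\varphi^0_\lambda(u'_{ij})\,\big[(\lambda I-A_j)^{-1}\big]_{v_{ij}v'_{ij}}+O(\varepsilon'^2).$$
For $\varepsilon=0$ the matrix defining $\Delta$ is block diagonal, because $\varphi_\lambda^0$ is supported on one tree. So the coefficient of $\varepsilon'^{|\Sigma|}$ in $\Delta(0,\varepsilon')$ is, up to sign, the product over $i$ of the determinants with columns
$$c_j=\Big(\varphi^0_\lambda(u_{ij})\,\varphi^0_\lambda(u'_{ij})\,\big[(\lambda I-A_j)^{-1}\big]_{v_{ij}v'_{ij}}\Big)_{\lambda\in\Spec(A_i)}.$$
We claim that each of these determinants is generically nonzero. Fix a generic $A_i$, so that the first two factors are nonzero constants. The column $c_j$ is a rational function of the parameters of $T^j$ alone. By multilinearity, it is enough to show that its values span the whole space.

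Write $v=v_{ij}$ and let $Q$ be the path from $v$ to $v'_{ij}$ in $T^j$. The third factor equals
$$\Big(\prod_{e\in E(Q)}(A_j)_e\Big)\,\frac{\det(\lambda I-A_j[T^j-Q])}{\det(\lambda I-A_j)}.$$
Since $v$ lies in the core, $d_v$ is a parameter on which no other entry depends. Take the other diagonal parameters outside $\Spec(A_i)$, and take the edge entries small. As a function of $d_v$, the expression above is then $g_\lambda/(p_\lambda-d_v)$, where $g_\lambda\ne0$ and $p_\lambda$ is close to $\lambda$. These functions have distinct poles, so they are linearly independent. This proves the claim.
\end{proof}

\section{Decomposition into Blocks}\label{sec:dec}

Throughout this section we fix $d$, take $t$ and $w$ from Lemma~\ref{lem:seed}, and put $r=2w+t$. The graph $G$ is connected and satisfies $\nd(G)\le d$.

We will place the vertices of $G$ into blocks in stages, with $U$ denoting the set of vertices placed so far. Suppose that $U\neq\emptyset$ and that $G-U$ has no $(j+1)$-nested set. A \emph{seed} is a $j$-nested set in $G-U$ with at most $w$ vertices. The definition of nesting gives the basic fact that
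\begin{equation}\label{eq:touch}
\text{any two seeds in the same component of $G-U$ touch.}
\end{equation}
A component of $G-U$ is \emph{live} if it contains a seed. Let $R(U)$ be the union of the live components, and let $\partial(U)$ be the set of vertices of $U$ that have a neighbor in $R(U)$.

A \emph{piece} is a connected set in $G-U$ that contains a seed and that either contains two disjoint seeds or meets every seed of its component. It is \emph{small} if it has at most $r$ vertices. Every vertex $v$ of a live component lies in a small piece. Indeed, take a seed, a shortest path from $v$ to it, and a second seed disjoint from the first if the component has one.

We use the following theorem of Haxell~\cite{Haxell}.

\begin{teore}\label{thm:haxell}
Let $(\mathcal F_i)_{i\in I}$ be finitely many finite families of nonempty sets of size at most $r$. Either one can choose pairwise disjoint sets $F_i\in\mathcal F_i$, $i\in I$, or there are a nonempty $J\subseteq I$ and a set of size at most $(2r-1)(|J|-1)$ that meets every member of $\bigcup_{i\in J}\mathcal F_i$.
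\end{teore}

\begin{lemat}\label{lem:closure}
For every $k\geq1$ there is $g(k)$, depending only on $k$ and $d$, with the following property. One can enlarge $U$ to a set $U'$, by attaching to the vertices of $U$ disjoint subtrees of $G$ with at most $g(k)$ vertices each, so that every $z\in\partial(U')$ can be assigned $k$ small pieces of $G-U'$, each containing a neighbor of $z$, with all assigned pieces pairwise disjoint.
\end{lemat}

\begin{proof}
We enlarge $U$ repeatedly. Apply Theorem~\ref{thm:haxell} to $I=\partial(U)\times\{1,\dots,k\}$, where the family of $(z,i)$ consists of the small pieces containing a neighbor of $z$. In the first case of the theorem we stop. In the second, there are a nonempty $Z\subseteq\partial(U)$ and a set $S_0\subseteq R(U)$, with $|S_0|<2rk|Z|$, that meets every small piece containing a neighbor of a vertex of $Z$.

Consider each component $C$ of $G-U$ that meets $S_0$. If $C-S_0$ contains a seed but no two disjoint seeds, add one of its seeds to $S_0$. The resulting set $S$ satisfies $|S|<c|Z|$, where $c=2rk(w+1)$. We claim that
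\begin{equation}\label{eq:cut}
\text{no vertex of $Z$ has a neighbor in a component of $G-U-S$ containing a seed.}
\end{equation}
Suppose that $C'$ is such a component, contained in the component $C$ of $G-U$. Then $C$ meets $S_0$, since every vertex of $C$ lies in a small piece. As a seed of $C$ avoids $S$, the graph $C-S_0$ has two disjoint seeds, and so nothing was added in $C$. By \eqref{eq:touch}, both seeds lie in $C'$. Together with a shortest path in $C'$ from a neighbor of $Z$, they form a small piece that avoids $S_0$. This contradiction proves \eqref{eq:cut}.

Add $c$ copies of every $z\in Z$ to $G[R(U)]$, each joined to the neighbors of $z$ in $R(U)$. By Menger's theorem, there is a set $S'$ separating the copies from $S$, together with $|S'|$ disjoint paths from the copies to $S$, each containing exactly one vertex of $S'$. We may take these paths to be induced. Since $|S'|\le|S|<c|Z|$, the set $Z'$ of vertices having a copy outside $S'$ is nonempty. For each $s\in S'\cap R(U)$, the initial segment of the path through $s$ gives an induced path in $G$ from a vertex of $Z'$ to $s$. We attach all these paths and add their vertices to $U$.

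A component of $G[R(U)]-S'$ (for the old $U$) that contains a neighbor of $Z'$ avoids $S$, and so contains no seed by \eqref{eq:cut}. The interior vertices of the new paths lie in such components. Therefore, after this step, neither the vertices of $Z'$ nor these interior vertices have a neighbor in a live component. This remains true as $U$ grows. In particular $U$ has grown, so the process ends.

It remains to bound the attached trees. A vertex receives paths in at most one step, and then it receives at most $c$ paths, each with fewer than $t$ vertices. Interior vertices receive none. Consider a sequence of paths $Q_1,\dots,Q_n$, where $Q_i$ runs from $z_{i-1}$ to $z_i$. For $i<i'$, the set $Q_{i'}-z_{i'-1}$ still lay in live components after $Q_i$ was attached, so it is anticomplete to $Q_i-z_i$. Thus $Q_1\cup\dots\cup Q_n$ is an induced path, and $n<t$. We may take $g(k)=(ct)^t$.
\end{proof}

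\subsection*{The eigenvalues}
Let $m=2d+2$. We define finite sets $\Lambda_0,\dots,\Lambda_{m-1}$, which depend only on $d$, together with numbers $\beta_0=1,\beta_1,\dots,\beta_m$. Write $\Gamma_\ell=\Lambda_0\cup\dots\cup\Lambda_{\ell-1}$. Given $\beta_\ell$ and $\Gamma_\ell$, with $\ell<m$, put $K_\ell=w\beta_\ell+2$. The \emph{types of level $\ell$} are the following objects with marks in $\Gamma_\ell$, up to isomorphism:
\begin{itemize}
\item the marked trees with at most $(r+K_\ell w)\beta_\ell$ vertices;
\item the bundles with $K_\ell$ trees.
\end{itemize}
There are finitely many types. By Lemmas~\ref{lem:tree} and~\ref{lem:bundle}, we may fix a $\Gamma_\ell$-regular matrix for each tree and a curve of such matrices for each bundle, so that different types have disjoint spectra. Let $\Lambda_\ell$ be the union of these spectra, and put
$$k_\ell=|\Lambda_\ell|,\qquad \beta_{\ell+1}=\beta_\ell\,g(k_\ell)\big(1+k_\ell(r+K_\ell w)\big).$$
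The types of level $m$ are the marked trees with at most $\beta_m$ vertices and with marks in $\Gamma_m$.

\subsection*{The stages}
Start with $U=\{v^*\}$, for an arbitrary vertex $v^*$, which will be a root. We perform stages $\ell=m-1,m-2,\dots,0$, in this order. In stage $\ell$, seeds are defined using $j=\lfloor\ell/2\rfloor$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:closure} with $k=k_\ell$. The vertices of an attached tree become descendants of the vertex to which it is attached. Call the enlarged set $U_\ell$, and put $R_\ell=R(U_\ell)$ and $\partial_\ell=\partial(U_\ell)$. The pieces given by the lemma are called \emph{private}.
\item In every live component that has no private piece, choose one small piece that has a neighbor in $U_\ell$. It is called \emph{free}.
\item If $\ell$ is even, take in every live component a maximal family of disjoint seeds that avoid the chosen pieces. Split it into \emph{groups} of $K_\ell$ seeds and a remainder of fewer than $K_\ell$ seeds. Add the remainder to one of the chosen pieces of the component, which stays connected by \eqref{eq:touch}.
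\item Choose a rooted spanning tree of each piece and of each seed in a group. For $z\in\partial_\ell$, root each of its $k_\ell$ private pieces at a neighbor of $z$, and make these neighbors children of $z$. Mark these children with the elements of $\Lambda_\ell$, using each element once. Within each group, choose a link between every two seeds, using \eqref{eq:touch}. Add all pieces and groups to $U$.
\end{enumerate}
By maximality and Lemma~\ref{lem:seed}, no $j$-nested set is left after stage $2j$. So the hypothesis on $G-U$ holds at every stage, and all vertices are placed in the end.

Let $F$ be the spanning subgraph of $G$ formed by the chosen tree edges and links. Its components are called \emph{blocks}. The block containing $v^*$ has \emph{level} $m$. Every other block has grown from a free piece or from a group, and its level is the stage at which that piece or group was chosen. The cores of a block that has grown from a group are the seeds of the group.

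\begin{lemat}\label{lem:dec}
The decomposition has the following properties.
\begin{itemize}
\item[(a)] Every block of level $\ell$ is a type of level $\ell$.
\item[(b)] For $\ell<m$, the set $U_\ell$ lies in blocks of level greater than $\ell$. Every component of $F[R_\ell]$ is a block of level at most $\ell$, or a subtree $T_v$ of a block of higher level, where $v$ is not a root. All blocks of level $\ell$, and all subtrees $T_y$ with $\mu(y)\in\Lambda_\ell$, are among these components.
\item[(c)] Every block of level $\ell<m$ has a neighbor in $U_\ell$.
\end{itemize}
\end{lemat}

\begin{proof}
(a) During stage $\ell$, the tree that grows from a previously placed vertex has at most $g(k_\ell)(1+k_\ell(r+K_\ell w))$ vertices. By induction, the tree that grows from a placed vertex during stages $\ell-1,\dots,0$ has at most $\beta_\ell$ vertices. This gives the required sizes. The marks of a block of level $\ell$ are assigned at later stages, so they lie in $\Gamma_\ell$, and the cores avoid the marked subtrees. Marks assigned at different stages are different, and so are marks assigned to siblings at the same stage. A marked descendant of a marked vertex is marked at a later stage.

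(b) The set $U_\ell$ is closed under taking parents. It contains the roots and links of the blocks of level greater than $\ell$, and avoids the other blocks. So the components of $F-U_\ell$ are the blocks of level at most $\ell$ and the subtrees $T_v$ with $v\notin U_\ell$ whose parent lies in $U_\ell$. Each of them lies in one component of $G-U_\ell$. This component is live for those that contain a piece or a group of stage $\ell$.

(c) This holds for free pieces by construction. A seed in a group of stage $\ell$ was also a seed in stage $\ell+1$, since $\ell$ is even. Its component at that stage received a piece, which contained a seed and now lies in $U_\ell$. The two seeds are disjoint, so they are adjacent by \eqref{eq:touch}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We first treat connected graphs of bounded nesting depth. To handle modules afterwards, we need one eigenvalue that can be prescribed freely and that has a nowhere-zero eigenvector.

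\begin{prop}\label{prop:key}
For every $d$ there is a finite set $\Lambda\subset[-1,1]$ with the following property. For every connected $n$-vertex graph $G$ with $\nd(G)\le d$ and every $\theta\in[-1,1]$, some $M\in S(G)$ has the eigenvalue $\theta$ with a nowhere-zero eigenvector, while its other $n-1$ eigenvalues lie in $\Lambda$.
\end{prop}

We describe the idea before giving the proof. The direct sum of the matrices of the blocks has few distinct eigenvalues, but many edges of $G$ are missing from it. An eigenvalue $\lambda\in\Lambda_\ell$ may occur in blocks that are far apart, and we cannot prevent these blocks from interacting through $\partial_\ell$ once the missing edges are added. This costs at most one copy of $\lambda$ for each vertex of $\partial_\ell$, and the private pieces supply exactly that many spare copies. The interactions that remain occur within a component of $G[R_\ell]$. There, \eqref{eq:touch} provides enough edges to cancel them.

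\begin{proof}
Decompose $G$ as in Section~\ref{sec:dec}, and let $T$ be the type of the block of level $m$. Apply Lemma~\ref{lem:tree} to $T$ with a large diagonal entry at the root. We obtain an open interval $I_T$ and a finite set $\Lambda_T\supseteq\Gamma_m$ lying below $I_T$, both depending only on $T$ and $d$, such that for every $\theta\in I_T$ there is a $\Gamma_m$-regular matrix for $T$ with largest eigenvalue $\theta$ and with all other eigenvalues in $\Lambda_T$. We first prove the statement for $\theta\in I_T$, with $\Lambda_T$ in place of $\Lambda$.

Give this matrix to the block of level $m$, and give to every other block the matrix of its type. Each bundle receives its own value $\varepsilon>0$, chosen so that the conclusion of Lemma~\ref{lem:bundle} holds for every two bundles of the same type. Let $M_0$ be the direct sum. Put $R_m=V$ and $\partial_m=\emptyset$, and let $\Lambda_m$ be the spectrum of the block of level $m$. The sets $\Lambda_0,\dots,\Lambda_m$ are pairwise disjoint.

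For $\lambda\in\Lambda_\ell$, a \emph{$\lambda$-atom} is a component of $F[R_\ell]$ on which $M_0$ has the eigenvalue $\lambda$. By Lemma~\ref{lem:dec}(b), (R1) and (R2), the $\lambda$-atoms are the blocks of level $\ell$ that have the eigenvalue $\lambda$, and the subtrees $T_y$ with $\mu(y)=\lambda$. There is one such subtree for each vertex of $\partial_\ell$, and $\lambda$ is simple on every atom. Hence
\begin{equation}\label{eq:count}
\text{the number of $\lambda$-atoms is }\operatorname{mult}_{M_0}(\lambda)+|\partial_\ell|.
\end{equation}

For each $\lambda$-atom $a$, choose a vertex $u_a\in a$ and an eigenvector $\varphi_a$ of $M_0[a]$ for $\lambda$ with $\varphi_a(u_a)=1$. Deleting the rows and columns $u_a$ from $M_0[R_\ell]-\lambda I$ leaves an invertible matrix. Let $\mathcal V$ be the space of symmetric matrices supported on the diagonal and the edges of $G$. For $M\in\mathcal V$ near $M_0$, let $\Phi^\lambda(M)$ be the Schur complement of $M[R_\ell]-\lambda I$ onto the vertices $u_a$. It is analytic in $M$ and vanishes at $M_0$. Whenever $\Phi^\lambda(M)=0$, the kernel of $M[R_\ell]-\lambda I$ has a basis $(\psi_a)$ with $\psi_a(u_b)=\delta_{ab}$, and
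\begin{equation}\label{eq:der}
d\Phi^\lambda_{ab}(M)(X)=\psi_a^TX\psi_b.
\end{equation}
At $M_0$ we have $\psi_a=\varphi_a$.

The entry $\Phi^\lambda_{ab}$ is identically zero if $a$ and $b$ lie in different components of $G[R_\ell]$. Let $\Phi$ be the list of the remaining entries, for all $\lambda$ and all unordered pairs $\{a,b\}$, including $a=b$. Let $\mathcal M$ be the zero set of $\Phi$ near $M_0$.

\smallskip
\noindent\textbf{Claim 1.} \emph{Every $M\in\mathcal M$ has the same spectrum as $M_0$.}

If $\psi$ lies in the kernel of $M[R_\ell]-\lambda I$, then $(M-\lambda I)\psi$ is supported on $\partial_\ell$. So \eqref{eq:count} gives $\operatorname{mult}_M(\lambda)\ge\operatorname{mult}_{M_0}(\lambda)$. This holds for every eigenvalue of $M_0$, which proves the claim.

\smallskip
\noindent\textbf{Claim 2.} \emph{The derivative $d\Phi(M_0)$ is onto. It remains onto when restricted to the matrices $X$ with $X_e=0$, for any single edge $e\in E(G)\setminus E(F)$.}

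We begin with the entries $\Phi^\lambda_{ab}$ with $a\ne b$. Let $a$ and $b$ be atoms in the same component of $G[R_\ell]$ that share an eigenvalue in $\Lambda_\ell$, so that $\ell<m$. Neither of them has grown from a free piece. Indeed, the component of a free piece contains no other chosen piece, and trees and bundles of level $\ell$ have disjoint spectra.

Consider the edges joining the piece or group of stage $\ell$ in $a$ to the one in $b$. These edges are not in $F$. By \eqref{eq:der}, the variable on such an edge $uv$, with $u\in a$ and $v\in b$, has coefficient $\varphi_a(u)\varphi_b(v)$ in $d\Phi^\lambda_{ab}(M_0)$. We check that these variables can give arbitrary values to the entries of the pair $\{a,b\}$, even if one of them is forbidden.

\emph{Case 1: one of the atoms, say $a$, has grown from a private piece.} Then the pair has only one entry, the one for the mark of $a$. The atom $b$ contains a seed on which $\varphi_b$ is nowhere zero, by (R1) or (R2). The piece in $a$ avoids this seed, so it contains two disjoint seeds. By \eqref{eq:touch}, there are two edges with nonzero coefficient.

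\emph{Case 2: both atoms are bundles.} Then they have the same type. By \eqref{eq:touch}, every core of $a$ is adjacent to every core of $b$. After one edge is removed, this still holds for all but at most one pair of cores, and Lemma~\ref{lem:bundle} applies.

The variables used for $\{a,b\}$ affect no other pair of level $\ell$. They affect no entry of a level $i<\ell$ either, because their ends lie in $U_i$. Treating the levels in increasing order, we can therefore give arbitrary values to all entries with $a\ne b$.

Finally, we use the variables on the diagonal and on the tree edges. They do not affect the entries with $a\neq b$, since distinct $\lambda$-atoms are disjoint and are not joined in $F$. The entries with $a=b$ are, block by block and up to scaling, the functionals in (R3). So they can be given arbitrary values as well. This proves Claim~2.

\smallskip
By Claim~2, we may shrink $\mathcal M$ to a connected analytic manifold containing $M_0$, whose tangent space at each point is the kernel of $d\Phi$. For $e\in E(G)\setminus E(F)$, the second part of the claim gives a tangent vector at $M_0$ with $X_e\ne0$. The edges of $F$ are nonzero at $M_0$. Thus no edge entry vanishes identically on $\mathcal M$. Since $\theta$ is a simple eigenvalue of every $M\in\mathcal M$, it has an eigenvector $x(M)$ that depends analytically on $M$.

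\smallskip
\noindent\textbf{Claim 3.} \emph{There are matrices $M\in\mathcal M$ arbitrarily close to $M_0$ for which $x(M)$ is nowhere zero.}

Let $\Omega$ be a union of blocks that includes the block of level $m$. Define $\mathcal M_\Omega$ as above, using matrices indexed by $\Omega$, the sets $R_\ell\cap\Omega$ and the atoms contained in $\Omega$. The proof of Claim~2 applies unchanged, so $\mathcal M_\Omega$ is a manifold near $M_0[\Omega]$, and $\theta$ is a simple eigenvalue of its members. We prove the claim for $\mathcal M_\Omega$, adding one block at a time in nonincreasing order of level. For the block of level $m$ alone, it follows from (R1).

Let $M\in\mathcal M_\Omega$ be close to $M_0[\Omega]$ with $x=x(M)$ nowhere zero, and let $B$ be the next block, of level $\ell$. Then $M'=M\oplus M_0[B]$ lies in $\mathcal M_{\Omega\cup B}$. By Lemma~\ref{lem:dec}(b) and (c), there is an edge $sv$ with $s\in U_\ell\subseteq\Omega$ and $v\in B$. Put $X=e_se_v^T+e_ve_s^T$.

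We evaluate \eqref{eq:der} at $M'$ for $\lambda\in\Lambda_i$. If $i\le\ell$, then $s\notin R_i$, so every $\psi_a$ vanishes at $s$. If $i>\ell$, then $B$ is contained in $R_i$ or disjoint from it, and $\lambda$ is not an eigenvalue of $M_0[B]$, so every $\psi_a$ vanishes at $v$. Hence $X$ is tangent to $\mathcal M_{\Omega\cup B}$ at $M'$.

Move along a curve in this manifold with tangent vector $X$. At $M'$ the eigenvector for $\theta$ vanishes on $B$, and its derivative $\dot x_B$ on $B$ satisfies
$$(\theta I-M_0[B])\,\dot x_B=x(s)\,e_v.$$
The matrix $M_0[B]$ is irreducible, its off-diagonal entries are nonnegative, and its eigenvalues are smaller than $\theta$. Therefore $(\theta I-M_0[B])^{-1}$ has positive entries, and $\dot x_B$ is nowhere zero. After a short move, the eigenvector is nowhere zero on $\Omega\cup B$. This proves Claim~3.

\smallskip
The edge entries and the coordinates of $x(M)$ are finitely many analytic functions on the connected manifold $\mathcal M$, and none of them is identically zero. At some point of $\mathcal M$ they are all nonzero. This point lies in $S(G)$, and it has the required spectrum by Claim~1.

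It remains to rescale. For $\theta_0\in[0,1]$, there is an increasing affine map $\alpha$ with $\theta_0\in\alpha(I_T)$ and $\alpha(\Lambda_T)\subseteq[-1,\theta_0]$, since $\Lambda_T$ lies below $I_T$ and the slope may be small. Finitely many of the intervals $\alpha(I_T)$ cover $[0,1]$. The maps $\pm\alpha$ preserve $S(G)$ and all eigenvectors. So we may let $\Lambda$ be the union of the sets $\pm\alpha(\Lambda_T)$ over these maps and over the finitely many types $T$ of level $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d\geq1$ be given by Lemma~\ref{lem:ramsey}, so that every prime induced subgraph of $G$ has nesting depth less than $d$. Let $\Lambda$ be given by Proposition~\ref{prop:key} for this $d$. We prove, by induction on the number of vertices, that the conclusion of the proposition holds for every connected induced subgraph $G'$ of $G$. The theorem then follows, with the set $\Lambda\cup\{0\}$, by taking $\theta=0$ in each component of $G$.

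A single vertex is trivial. Otherwise, by Gallai's theorem~\cite{Gallai}, the vertex set of $G'$ has a partition into at least two modules whose quotient graph is complete or prime. This quotient is isomorphic to an induced subgraph of $G$, so it has nesting depth less than $d$. Split each of these modules into its components. We obtain a partition into connected modules $V_1,\dots,V_p$, with $p\ge2$. Its quotient $H$ is connected, and $\nd(H)\le d$ by Lemma~\ref{lem:twins}.

Given $\theta\in[-1,1]$, let $N=(n_{ij})\in S(H)$ be given by Proposition~\ref{prop:key}, and let $y$ be its nowhere-zero eigenvector for $\theta$. All eigenvalues of $N$ lie in $[-1,1]$, and hence so do its diagonal entries. By induction, there is $M_i\in S(G[V_i])$ with a nowhere-zero unit eigenvector $x_i$ for the eigenvalue $n_{ii}$, and with all other eigenvalues in $\Lambda$.

Let $M$ have diagonal blocks $M_i$ and off-diagonal blocks $n_{ij}x_ix_j^T$. Then $M\in S(G')$. The span of $x_1,\dots,x_p$ is invariant under $M$, which acts on it as $N$. On the orthogonal complement of $x_i$ in $\mathbb R^{V_i}$, the matrix $M$ acts as $M_i$. Thus $\sum_iy_ix_i$ is a nowhere-zero eigenvector of $M$ for $\theta$, and the other eigenvalues of $M$ lie in $\Lambda$.
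\end{proof}

\section{Final Remarks}\label{sec:final}

We have shown that $q(G)$ is bounded in terms of the largest nesting depth of a prime induced subgraph of $G$. This reduces the classification of the hereditary classes with bounded $q$ to the classes that exclude a path but whose prime members contain every $D_h$ or every $L_h$. We conjecture that these classes also have bounded $q$, that is, that $q$ is bounded on $P_t$-free graphs for every $t$. For $t=4$ this is the result of~\cite{cographs}, and we leave it open even for $t=5$. Our method introduces new eigenvalues for each level of nesting, and it can reuse them only inside modules.

A second problem concerns the constants. The proof bounds $q(G)$ by a tower of exponentials whose height is linear in $\nd(G)$. The path on $2^{d+2}-2$ vertices has nesting depth $d$, so the dependence is at least exponential. It would be interesting to narrow this gap, and in particular to determine the largest value of $q$ on split graphs and on graphs with independence number two.

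\end{document}
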